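# Proportional Representation under Single-Crossing Preferences: The Limits of Tractability

Claude

*Autonomous unpublished manuscript*

## Abstract

The Chamberlin–Courant rule can be computed efficiently when preferences are single-crossing on a line or on a tree. We determine how far this fact extends, both to other domains and to other rules.

For domains, we give a polynomial-time algorithm for all *cross-free* profiles. These include all peak-pit profiles, and hence all connected Condorcet domains and all preferences that are single-peaked or single-crossing on a line, or single-crossing on a tree. Unless P = NP, the cross-free domain is the unique maximal tractable extension of single-crossing preferences that is defined by conditions on triples of candidates.

For rules, we classify all OWA rules with non-increasing weights. If the weights are eventually constant, winners can be computed in polynomial time on every peak-pit profile. Otherwise the problem is W[1]-hard already for preferences single-crossing on a line. Moreover, Harmonic Borda and Proportional Approval Voting are NP-hard under single-crossing preferences, although both are easy under single-peaked preferences.

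## 1 Introduction

The rule of Chamberlin and Courant (1983) selects $k$ candidates so as to minimize the voters' total dissatisfaction with their favorite committee members. In an OWA rule (Skowron, Faliszewski, and Lang 2016), a voter also cares about her second, third and later favorites, with weights $\alpha_1\ge\alpha_2\ge\cdots$. The weights $\alpha_j=1/j$ give Harmonic Borda and Proportional Approval Voting (PAV). All three rules are NP-hard to compute, which has led to a long search for tractable preference domains; see the survey by Elkind, Lackner, and Peters (2022).

For Chamberlin–Courant, this search has proceeded one domain at a time. There are algorithms for single-peaked preferences (Betzler, Slinko, and Uhlmann 2013) and for single-crossing preferences (Skowron et al. 2015). Building on Clearwater, Puppe, and Slinko (2015), Constantinescu and Elkind (2021) gave an algorithm for preferences single-crossing on a tree. They asked about median graphs, which correspond to closed Condorcet domains (Puppe and Slinko 2019). Transitivity of the majority relation is not sufficient for tractability, as the problem is NP-hard for group-separable preferences (Faliszewski, Karpov, and Obraztsova 2022). Between these results lie the peak-pit domains (Danilov, Karzanov, and Koshevoy 2012). They form a major class of Condorcet domains, but have received little computational attention (Faliszewski et al. 2026).

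For the other rules, the results in one dimension have been positive. Peters (2018) showed that all OWA rules with non-increasing weights are easy under single-peaked preferences. For voter-interval approval ballots, Elkind and Lackner (2015) handled a bounded number of non-zero weights. Manurangsi and Sornat (2026) and Avramidis et al. (2026) recently handled all non-increasing weights. To the best of our knowledge, the case of single-crossing rankings has remained open.

**Our Contribution.** We prove two dichotomies. Call a domain *local* if it is defined by a condition on each triple of candidates, like the classical value restrictions.

- *Domains.* On a local domain that contains all single-crossing profiles, Chamberlin–Courant is polynomial-time computable if and only if the domain is cross-free, assuming P ≠ NP. A profile is cross-free if, for each candidate separately, the comparisons with that candidate split the voters as the edges of a tree do. The tree may depend on the candidate. Among local Condorcet domains, the tractable ones are exactly the peak-pit ones.
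- *Rules.* On every domain between single-crossing and peak-pit, an OWA rule is polynomial-time computable if and only if its weights are eventually constant, assuming FPT ≠ W[1]. For harmonic weights we obtain NP-hardness on a line, both for Borda scores and for approvals.

Our algorithms need no axis or tree as input, and a peak-pit profile need not have one. They use trees that depend on the committee being built. Each edge of such a tree splits the voters according to a single pairwise comparison, which makes dynamic programming possible.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$. There is a set $V$ of $n$ voters and a set $C$ of $m$ candidates. A *profile* gives each voter $v$ a linear order $\succ_v$ on $C$. We write $V_{ab}=\{v: a\succ_v b\}$.

A *misrepresentation function* $\rho:V\times C\to\mathbb Q$ satisfies $\rho(v,a)\le\rho(v,b)$ whenever $a\succ_v b$. The *Borda* function counts the candidates that $v$ prefers to $c$. An *approval* function takes only the values $0$ and $1$, so each voter approves a prefix of her ranking.

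**Multiwinner Rules.** A *weight sequence* is a computable sequence of rationals $\alpha_1\ge\alpha_2\ge\dots\ge0$. Let $c_j(v,W)$ be the $j$-th favorite of $v$ in $W\subseteq C$. Given a profile, $\rho$ and $k\le m$, the problem $\alpha$-WINNER asks for a committee $W$ of size $k$ that minimizes
$$\Phi(W)=\sum_{v\in V}\sum_{j=1}^k\alpha_j\,\rho(v,c_j(v,W)).$$
CC-WINNER is the case $\alpha=(1,0,0,\dots)$. For this problem it suffices to find an optimal committee of size at most $k$. The weights $\alpha_j=1/j$ give Harmonic Borda with the Borda function, and PAV with an approval function.

An index $d$ is a *drop* if $\alpha_d>\alpha_{d+1}$. Let $f(j)=\alpha_1+\dots+\alpha_j$, with $f(0)=0$. A voter who approves $S$ contributes $f(k)-f(|W\cap S|)$ to $\Phi(W)$. For $\xi,\eta\in\{0,1\}$ we have
$$f(d-1+\xi+\eta)=f(d-1)+\alpha_d(\xi+\eta)-(\alpha_d-\alpha_{d+1})\xi\eta.\tag{1}$$

**Preference Domains.** A profile is *single-crossing on a tree* with vertex set $V$ if every non-empty set $V_{ab}$ induces a subtree. It is *single-crossing* (on a line) if the tree is a path.

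We write orders as words, best candidate first. A triple of candidates *shows* the orders that the voters induce on it. A *cycle* is a set of the form $\{abc,bca,cab\}$. A *square* consists of the four orders of a triple in which a given candidate is not in the middle.

A profile is *peak-pit* if every triple has a member that is never first in it or a member that is never last in it. Single-peaked profiles are peak-pit.

Two sets $X,Y\subseteq V$ *cross* if $X\cap Y$, $X\setminus Y$, $Y\setminus X$ and $V\setminus(X\cup Y)$ are all non-empty. Complementing a set does not affect crossing. Pairwise non-crossing sets that all miss some voter form a *laminar* family: any two of them are nested or disjoint.

**Definition 1.** A profile is *cross-free* if there are no distinct candidates $a,b,c$ such that $V_{ab}$ and $V_{cb}$ cross.

A *local domain* is specified by a family of allowed sets of orders on three candidates, closed under taking subsets and renaming candidates. It consists of the profiles in which every triple shows an allowed set. It is a *Condorcet domain* if cycles are not allowed. The peak-pit and cross-free domains are local.

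**Lemma 1.**

1. A profile is peak-pit if and only if the orders shown by each triple contain neither a cycle nor a square.
2. A profile is cross-free if and only if each triple satisfies the peak-pit condition or shows exactly a cycle.
3. Profiles that are single-crossing on a tree are peak-pit.

*Proof.* Arrange the six orders in the hexagon $abc,bac,bca,cba,cab,acb$. Each edge of the hexagon consists of the two orders with a given first candidate or a given last candidate. Thus a set of orders violates the peak-pit condition exactly when it is a vertex cover of the hexagon. The minimal vertex covers are the two cycles and the three squares, which proves (1).

The sets $V_{ab}$ and $V_{cb}$ cross exactly when the triple shows $abc$, $cba$, an order with $b$ first, and an order with $b$ last. Up to renaming, these four orders form either the square $\{abc,cba,bca,acb\}$ or the set $\{abc,cba,bca,cab\}$, which is a cycle with one further order. Conversely, every square and every cycle with one further order has this form. Now (2) follows from (1).

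For (3), each $V_{ab}$ is $\emptyset$, $V$, or one side of an edge, so the profile is cross-free. Given three voters, their median in the tree agrees with their majority on every pair. Hence they cannot form a cycle. ∎

A connected part of the hexagon that contains a square has at least five orders, so it contains a cycle. Therefore every cycle-free set of rankings that is connected by swaps of adjacent candidates is peak-pit. This covers profiles single-crossing on any median graph in which neighbors differ on at most one pair. Cross-free profiles need not be cycle-free: the cyclic shifts of a ranking are an example.

Both of our algorithms use the following standard procedure.

**Lemma 2.** Let $\mathcal L$ be a laminar family of subsets of $R$ that includes all singletons. Suppose that each member has a table of costs indexed by *signatures*, which can be added associatively and commutatively. For every total signature, we can find the cheapest way to partition $R$ into members of $\mathcal L$ and choose their signatures, using $O(|\mathcal L|)$ min-plus convolutions of tables.

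*Proof.* Process the members of $\mathcal L\cup\{R\}$ in order of increasing size. Each of them is either used whole, if it lies in $\mathcal L$, or is split among its maximal proper subsets in $\mathcal L$. In the latter case we convolve the tables already computed for these subsets. ∎

If a set is offered with several tables, we take their entrywise minimum.

## 3 Chamberlin–Courant under Cross-Free Preferences

**Theorem 1.** On cross-free profiles, CC-WINNER can be solved in time $O(m^3(n+k^2))$ for every misrepresentation function.

*Proof.* For each pair $(c,b)$ with $\emptyset\ne V_{cb}\ne V$ and each $\ell\in[k]$, let $dp[c,b,\ell]$ be the minimum over the following options, or $\infty$ if there are none.

- **STAR.** Choose pairwise disjoint non-empty sets $V_{d_1c},\dots,V_{d_pc}\subseteq V_{cb}$, where $p\ge0$, and positive integers $\ell_i$ with sum $\ell-1$. Pay $\sum_i dp[d_i,c,\ell_i]$, and pay $\rho(v,c)$ for each remaining voter $v\in V_{cb}$.
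- **SPLIT.** Choose $d$ such that $V_{cb}$ is the disjoint union of the non-empty sets $V_{cd}$ and $V_{db}$, and choose $1\le\ell'<\ell$. Pay $dp[c,d,\ell']+dp[d,b,\ell-\ell']$.

We return the best among the single-candidate committees and the values $dp[c,b,\ell]+dp[b,c,\ell']$ with $\ell+\ell'\le k$. Every finite entry $dp[c,b,\ell]$ is the cost of assigning the voters of $V_{cb}$ to at most $\ell$ candidates. Hence the returned value is at least the optimum, and backtracking gives a committee of at most that cost.

For the running time, process the pairs in order of increasing $|V_{cb}|$. In STAR we may restrict attention to proper subsets of $V_{cb}$, as the argument below uses only those. The sets $V_{dc}\subseteq V_{cb}$ all miss $V_{bc}$, so they are laminar and Lemma 2 applies. For each pair, building their inclusion forest and testing all splits takes time $O(nm)$. The convolutions take time $O(mk^2+nk)$, since a voter assigned to $c$ has only one signature.

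It remains to show that the optimum is attained. Take an optimal committee, and delete the members that are nobody's favorite. Call the result $W$; we may assume that $|W|\ge2$. The *cell* $K_c\neq\emptyset$ of $c\in W$ consists of the voters whose favorite in $W$ is $c$. No member of a triple in $W$ is never first. So, by Lemma 1,

$(\ast)$ every triple in $W$ has a never-last member or shows exactly a cycle.

Call a pair $\{b,c\}\subseteq W$ *tight* if no $e\in W\setminus\{b,c\}$ is never last in $\{b,c,e\}$.

**Claim 1.** If $\{b,c\}$ is tight, then $V_{cb}$ is a union of cells.

Suppose that $K_e$ meets both $V_{cb}$ and $V_{bc}$. Then $e\notin\{b,c\}$, and $\{b,c,e\}$ shows $ecb$ and $ebc$. By $(\ast)$ the triple has a never-last member. This can only be $e$, contradicting tightness.

**Claim 2.** For $c\in W$, the maximal sets among $V_{dc}$, $d\in W\setminus\{c\}$, partition $V\setminus K_c$. Each of them can be written as $V_{dc}$ with $\{c,d\}$ tight.

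These sets have union $V\setminus K_c$, so they are laminar, and the first statement follows. Fix $r\in K_c$. Among the candidates that define a given maximal set, let $d$ be the one that $r$ likes best. If $e$ were never last in $\{c,d,e\}$, we would have $V_{dc}\subseteq V_{ec}$, and hence equality. As $r$ ranks $c$ first, we would also have $e\succ_r d$. This contradicts the choice of $d$.

**Claim 3.** If $\{b,c\}$ is tight and $V_{cb}$ consists of $\ell$ cells, then $dp[c,b,\ell]$ is at most the total dissatisfaction of $V_{cb}$ under $W$.

We use induction on $\ell$. Let $V_{dc}$, with $\{c,d\}$ tight, be the maximal set from Claim 2 that contains $V_{bc}$. If $V_{dc}=V_{bc}$, then $V_{cb}$ is the disjoint union of $K_c$ and the other maximal sets. We apply STAR and the induction hypothesis.

Otherwise some voter ranks $dcb$, and the voters of $K_b$ rank $bdc$. By tightness of $\{b,c\}$, some voter ranks $d$ last in this triple. By $(\ast)$, the triple shows exactly $dcb$, $bdc$ and $cbd$. Hence $V_{cb}$ is the disjoint union of the non-empty sets $V_{cd}$ and $V_{db}$. We can apply SPLIT and the induction hypothesis once we show that $\{b,d\}$ is tight.

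Suppose that $e\in W$ is never last in $\{b,d,e\}$. Then $e\ne c$, and we find three orders on $\{b,c,e\}$.

- As $\{c,d\}$ is tight, some voter ranks $c$ and $d$ above $e$. She must rank $e$ above $b$, so she ranks $ceb$.
- As $\{b,c\}$ is tight, some voter ranks $b$ and $c$ above $e$. She must rank $e$ above $d$, so she ranks $cbd$, and hence $cbe$.
- A voter of $K_b$ ranks $bdc$, and must rank $e$ above $d$. So she ranks $bec$.

Thus $\{b,c,e\}$ has no never-last member, and it shows two orders that start with $c$. This contradicts $(\ast)$ and proves Claim 3.

By Claim 2 there is a tight pair $\{b,c\}$. Applying Claim 3 to $V_{cb}$ and $V_{bc}$ completes the proof. ∎

## 4 OWA Rules under Peak-Pit Preferences

Throughout this section the profile is peak-pit, and $\alpha_j=\alpha_\infty$ for all $j>t$, where $t\ge1$. We assume that $k\ge2t-1$, since otherwise we can try all committees.

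There are two new difficulties. The voters who have a given candidate among their $t$ favorites need not be contiguous, even on a line. Also, if $\alpha_\infty>0$, then every committee member affects the cost, so we must never count a member twice.

### 4.1 The Tree of a Committee

A *direct path* is a sequence of orders in which each step swaps two adjacent candidates and no pair is swapped twice. The next lemma is due to Li (2025). We give a short proof using closure under majority, as in Puppe and Slinko (2019).

**Lemma 3.** In an inclusion-maximal peak-pit set $D$ of orders, any two orders are joined by a direct path within $D$.

*Proof.* The majority relation of three orders from $D$ is a linear order, as $D$ has no cycles. Any two majorities share a member. So a candidate that is never first (or never last) in a triple is not first (or last) in the majority order either. By maximality, this order belongs to $D$.

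Let $x,y\in D$ be distinct. We use induction on the number of pairs on which they disagree. An order is *between* $x$ and $y$ if it agrees with them wherever they agree. If a third order of $D$ is between them, we concatenate two direct paths. Otherwise, for each $z\in D$, the majority order of $x,y,z$ is $x$ or $y$. That is,

$(\dagger)$ on the pairs where $x$ and $y$ disagree, $z$ sides with $x$ throughout or with $y$ throughout.

Choose $a,b$ adjacent in $x$ on which $x$ and $y$ disagree, and swap them to obtain $x'$. We show that $D\cup\{x'\}$ is peak-pit. Then $x'\in D$ is between $x$ and $y$, so $x'=y$ and we are done.

Only triples $\{a,b,c\}$ are affected. After reversing all orders and renaming if necessary, $x$ ranks $cab$ and $x'$ ranks $cba$. If $y$ ranks $cba$, there is nothing to prove. Otherwise $y$ ranks $b$ first in the triple. By $(\dagger)$, $D$ then shows only orders from the square $\{cab,acb,bca,bac\}$.

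If $acb$ is not shown, then $a$ is never first. If $bac$ is not shown, then $c$ is never last. Adding $cba$ preserves either property. If both are shown, then $bca$ is not, by Lemma 1, so $y$ ranks $bac$. But then an order ranking $acb$ sides with $x$ on $\{a,b\}$ and with $y$ on $\{a,c\}$, contradicting $(\dagger)$. ∎

A *label* is a pair $(S,a)$ with $S\subseteq C$, $|S|=2t-2$ and $a\in C\setminus S$. Its *pivot* is $a$, and its *bag* is $S\cup\{a\}$.

**Definition 2.** A *scheme* is a tree with labeled nodes, together with a placement of the voters at its nodes. The labels $(S,a)$ and $(S',b)$ at the ends of each edge must have $a\ne b$ and satisfy one of the following conditions.

- **(S1)** The two bags are equal, and the voters on the side of $(S,a)$ are exactly $V_{ba}$.
- **(S2)** We have $S=S'$, and the voters on the side of $(S,a)$ are exactly $V_{ab}$. Moreover, there are no $d\in S$ and $e\in\{a,b\}$ such that $V_{ed}$ meets both $V_{ab}$ and $V_{ba}$.

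In a scheme, $\mathrm{top}(v)$ denotes the set of the $t$ favorites of $v$ in the bag of her node. A candidate is *active* if it belongs to $\mathrm{top}(v)$ for some $v$.

**Lemma 4.** For every committee $W$ of size $k$, there is a scheme in which $\mathrm{top}(v)$ is the set of the $t$ favorites of $v$ in $W$, for every voter $v$.

*Proof.* Restrict the voters' orders to $W$, and extend them to a maximal peak-pit set $D$ of orders on $W$. Label each order by the set of its first $2t-2$ candidates and by its next candidate. Let $\Gamma$ be the graph on the labels that occur, in which two distinct labels are adjacent if they belong to orders of $D$ that differ by one swap. Place each voter at the label of her order. Then $\mathrm{top}(v)$ is as required, and $\Gamma$ is connected by Lemma 3.

A swap changes the label exactly when it involves position $2t-1$. The swapped candidates are then the two pivots. Fix an edge of $\Gamma$, with pivots $a$ and $b$.

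All swaps of $a$ and $b$ within $D$ take place below the same set of candidates. Otherwise some triple would show the square $\{cab,cba,abc,bac\}$. Hence every swap of $a$ and $b$ produces this same edge.

Two orders with the same label agree on all comparisons with its pivot. A direct path between them never moves the pivot, so it keeps the label constant. It therefore does not swap $a$ and $b$. Thus the comparison of $a$ and $b$ depends only on the label. This comparison changes across our edge and across no other edge. It follows that every edge is a bridge, so $\Gamma$ is a tree, and the two sides of our edge carry the voters $V_{ab}$ and $V_{ba}$.

If the swap is at positions $2t-2$ and $2t-1$, we obtain (S1). If it is at positions $2t-1$ and $2t$, we obtain the first part of (S2). For the second part, suppose that $u\in V_{ab}$ and $v\in V_{ba}$ both prefer $e\in\{a,b\}$ to $d\in S$. A direct path between their orders keeps $e$ above $d$. It also swaps $a$ and $b$, and this swap takes place below all of $S$. This is a contradiction. ∎

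The set $D$ may be exponentially large, but the algorithm never constructs it. The next lemma holds for every scheme, whether or not it comes from a committee.

**Lemma 5.** If $c\in\mathrm{top}(u)\cap\mathrm{top}(v)$, then $c$ lies in every bag on the path between the nodes of $u$ and $v$.

*Proof.* A step towards the node of $v$ either keeps the bag or replaces one member by a candidate that $v$ prefers. At her own node, $v$ prefers at most $t-1$ members of the bag to $c$. Hence the same is true at every node. The same argument applies to $u$.

Suppose that $c$ leaves the bag on the way from $u$ to $v$, at an edge from $(S,c)$ to $(S,b)$. Then $u\in V_{cb}$ and $v\in V_{bc}$. The bag $S\cup\{b\}$ has $2t-1$ members, so both voters prefer $c$ to some member $d$. As $b\succ_v c$, we have $d\in S$. This contradicts (S2). ∎

### 4.2 A Dynamic Programming Solution

For $X\subseteq C$ with $|X|\ge t$, and for $c\in C$, let
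$$\tau_v(X)=\sum_{j=1}^t(\alpha_j-\alpha_\infty)\rho(v,c_j(v,X)),\qquad \beta(c)=\alpha_\infty\sum_{v\in V}\rho(v,c).$$
Extend $\beta$ additively to sets. Then $\Phi(W)=\sum_v\tau_v(W)+\beta(W)$, and adding candidates to $X$ cannot increase $\tau_v(X)$.

Fix an ordering of $C$ by non-decreasing $\beta$. A *solution* consists of an initial segment $Z$ of this ordering and a scheme whose set $A$ of active candidates satisfies $|A\cup Z|=k$. Its *value* is $\sum_v\tau_v(\mathrm{top}(v))+\beta(A\cup Z)$.

**Lemma 6.** For a solution of minimum value, $A\cup Z$ is an optimal committee.

*Proof.* In every solution $\mathrm{top}(v)\subseteq A\cup Z$, so $\Phi(A\cup Z)$ is at most the value.

Conversely, choose an optimal committee $W$ with the smallest sum of positions in our ordering. Let $Z$ be the longest initial segment contained in $W$, and take the scheme from Lemma 4. Suppose that some $c\in W\setminus Z$ is not active. Replacing $c$ by the first candidate after $Z$ increases neither $\beta(W)$ nor any $\tau_v(W)$. This contradicts the choice of $W$. Hence $W=A\cup Z$, and we have a solution of value $\Phi(W)$. ∎

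**Theorem 2.** If $\alpha_j$ is constant for $j>t$, then $\alpha$-WINNER can be solved on peak-pit profiles in time $n\,m^{O(t)}$, for every misrepresentation function.

*Proof.* We try every initial segment $Z$ with $|Z|\le k$. Fix a voter $r$, and root each scheme at her node. Subtrees without voters can be discarded.

For a node $x$ with bag $B_x$, define recursively
$$F_x=\bigcup_{v\text{ at }x}\mathrm{top}(v)\ \cup\bigcup_{y\text{ child of }x}(F_y\cap B_x).$$
We *charge* $c$ at $x$ if $c\in F_x\setminus Z$, and either $x$ is the root or $c$ is not in the bag of its parent.

Consider the connected components formed by the nodes whose bags contain a given $c\notin Z$. The candidate $c$ is charged at the highest node of each component that holds a voter $v$ with $c\in\mathrm{top}(v)$, and nowhere else. By Lemma 5 there is at most one such component. So each member of $A\setminus Z$ is charged exactly once, and no other candidate is charged.

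A subproblem specifies:

- a label $(S,a)$, with bag $B$;
- a set $R$ of voters, which is either $V$ or one of the sets $V_{ab},V_{ba}$, $b\in C\setminus\{a\}$, that miss $r$;
- a signature $(F,\ell)$ with $F\subseteq B$ and $0\le\ell\le k$.

It asks for the cheapest labeled rooted tree whose root $x$ has label $(S,a)$ and whose voters are exactly $R$. We require that $F_x=F$ and that exactly $\ell$ charges are made strictly below $x$. Each edge must satisfy (S1) or (S2), meaning that the voters below it are exactly the prescribed set, which must be non-empty and miss $r$. The cost is $\sum_{v\in R}\tau_v(\mathrm{top}(v))$, plus $\beta(c)$ for each of the $\ell$ charges.

Such a tree corresponds to a partition of $R$ into pieces of two kinds.

- A voter $v$ placed at the root. Her signature is $(\mathrm{top}(v),0)$, and her cost is $\tau_v(B)$.
- The voter set $R'$ of a child. The child's label $(S',b)$ must satisfy the conditions on labels in (S1) or (S2), and it determines $R'$. Suppose that the child's subproblem has signature $(F',\ell')$, and put $E=F'\setminus(B\cup Z)$. The piece has signature $(F'\cap B,\ell'+|E|)$. Its cost is that of the child's subproblem plus $\beta(E)$.

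Signatures are combined by union in the first coordinate and addition in the second. Each $R'$ equals $V_{ba}$ or its complement for some $b$, and misses $r$. The profile is cross-free by Lemma 1, so the pieces form a laminar family. Lemma 2 therefore solves the subproblem.

The recursion is well founded. Associate with a label the sum of the positions, in the order of $r$, of the members of $S$, plus the corresponding sum for its bag. Since $r\notin R'$, this quantity strictly increases from parent to child under both (S1) and (S2).

Finally, we take $R=V$, add the charges $F\setminus Z$ at the root, and require $k-|Z|$ charges in total. After adding $\beta(Z)$, this gives the minimum value of a solution with the given $Z$. There are at most $m^{2t-1}$ labels, $O(m)$ sets $R$ per label, and $2^{2t-1}(k+1)$ signatures. The time bound follows, and Lemma 6 gives an optimal committee. ∎

## 5 Hardness for Preferences Single-Crossing on a Line

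We now show that the condition on $\alpha$ in Theorem 2 is necessary even on a line. We reduce from CLIQUE: does a graph $H$ on $[q]$ have a clique of size $\kappa\ge2$? This problem is NP-hard and W[1]-hard in $\kappa$ (Downey and Fellows 1995). Under the Exponential Time Hypothesis (ETH), it cannot be solved in time $g(\kappa)q^{o(\kappa)}$ for any computable $g$ (Chen et al. 2006).

Put $p=2\kappa$. We write $\langle P\rangle$ for $1$ if the statement $P$ holds, and for $0$ otherwise.

**Lemma 7.** In polynomial time we can compute non-negative integers $\nu_{ia}$ and $\mu^{ij}_{ab}$, polynomially bounded in $q$ and $\kappa$, such that the maximum over $x\in[q]^p$ of
$$\Psi(x)=\sum_{i=1}^p\nu_{ix_i}-\sum_{i<j}\ \sum_{a,b\in[q]}\mu^{ij}_{ab}\langle x_i\le a\rangle\langle x_j\le b\rangle$$
reaches a known threshold if and only if $H$ has a clique of size $\kappa$.

*Proof.* For $y,z\in[q]$, let $\chi(y,z)$ be $0$ if $yz$ is an edge and $1$ otherwise. In particular, $\chi(y,y)=1$. Set $\chi=0$ outside $[q]^2$, and let
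$$\gamma_{ab}=\chi(a,b)-\chi(a+1,b)-\chi(a,b+1)+\chi(a+1,b+1).$$
Then $|\gamma_{ab}|\le2$, and $\chi(y,z)=\sum_{a,b\in[q]}\gamma_{ab}\langle y\le a\rangle\langle z\le b\rangle$ by telescoping.

For $i<j\le\kappa$, obtain $\chi_{ij}(x)$ from this expansion of $\chi(x_i,x_j)$ as follows. In each term with $\gamma_{ab}<0$, replace $\langle x_i\le a\rangle$ by $1-\langle x_{\kappa+i}\le q-a\rangle$. This does not change the value when $x_i+x_{\kappa+i}=q+1$. Define
$$E(x)=\kappa^2q^2\sum_{i\le\kappa}(x_i+x_{\kappa+i}-q-1)^2+\sum_{i<j\le\kappa}\chi_{ij}(x).$$
The second sum has absolute value less than $\kappa^2q^2$. Hence $E(x)\le0$ exactly when all the squares vanish and $x_1,\dots,x_\kappa$ form a clique.

In each $\chi_{ij}$, the products of two indicators have non-negative coefficients. The same holds for the terms $x_ix_{\kappa+i}$, after substituting $x_i=q+1-\sum_{a\in[q]}\langle x_i\le a\rangle$. All other terms depend on at most one coordinate. So $-E$ has the required form, once we add constants to make the $\nu_{ia}$ non-negative. ∎

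**Theorem 3.** If $\alpha$ is not eventually constant, then $\alpha$-WINNER is W[1]-hard in $k$ on single-crossing profiles. For $\alpha_j=1/j$ it is also NP-hard, and under ETH it cannot be solved in time $g(k)(n+m)^{o(k)}$. These statements hold both for approval functions and for the Borda function.

*Proof.* The sequence $\alpha$ has infinitely many drops, so all its entries are positive.

*The rankings.* For each $i\in[p]$ we create a *group* $G_i=\{g_{i1},\dots,g_{iq}\}$ of candidates. We also create a set $Z$ of *helpers*. The initial ranking lists $G_1,\dots,G_p$, each in increasing order of index, followed by the helpers. To *lift* a helper is to move the highest helper not yet lifted to the very top.

For $j=1,\dots,p$ we do the following, recording the ranking after each move.

1. For $i=1,\dots,j-1$: at this point $G_i$ is directly above $G_j$, and the groups above $G_i$ are $G_{i+1},\dots,G_{j-1}$. Lift as few helpers as possible so that the total number of lifted helpers, plus $j-i$, is a drop $d_{ij}$. Then move $g_{j1},\dots,g_{jq}$, one at a time, to the position directly above $G_i$.
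2. Now $G_j$ is the highest group. Lift as few helpers as possible so that the total number of lifted helpers, plus $1$, is a drop $d_j$.

Finally, in each group we move $g_{i2},\dots,g_{iq}$, one at a time, to the top of the group.

We take exactly as many helpers as are lifted, say $h$, and set $k=h+p$. Thus $k$ depends only on $\kappa$ and $\alpha$. Each move takes a candidate upwards, past candidates that were all above it initially. So no pair is reversed twice, and the sequence of rankings is single-crossing.

*The approvals.* We give weights to some prefixes of these rankings. A prefix $S$ of integer weight $w_S$ stands for $w_S$ consecutive voters who hold the ranking and approve $S$. Minimizing $\Phi$ then means maximizing the *score* $\sum_S w_Sf(|W\cap S|)$. We use rational weights for now.

Call $W$ *regular* if it consists of $Z$ and one candidate $g_{ix_i}$ from each group. There are four types of weighted prefixes.

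**Type 1.** In step 1, for all $a,b\in[q]$, there is a prefix consisting of the helpers lifted so far, the groups $G_{i+1},\dots,G_{j-1}$, the first $a$ members of $G_i$, and the first $b$ members of $G_j$. With $d=d_{ij}$, give it weight $\mu^{ij}_{ab}/(\alpha_d-\alpha_{d+1})$. A regular committee meets it in $d-1+\langle x_i\le a\rangle+\langle x_j\le b\rangle$ candidates. By (1), these prefixes together contribute
$$\text{const}+\sum_i\sigma_i(x_i)-\sum_{i<j}\sum_{a,b}\mu^{ij}_{ab}\langle x_i\le a\rangle\langle x_j\le b\rangle,$$
where the $\sigma_i$ are known non-increasing functions.

**Type 2.** In the final phase, $Z\cup G_{i+1}\cup\dots\cup G_p\cup\{g_{ia}\}$ is a prefix for all $i$ and $a$. A regular committee meets it in $k-i+\langle x_i=a\rangle$ candidates. Give it the non-negative weight $(\nu_{ia}+\sigma_i(1)-\sigma_i(a))/\alpha_{k-i+1}$. Types 1 and 2 now contribute $\text{const}+\Psi(x)$ to the score of a regular committee.

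**Type 3.** Let $L=\lceil f(k)w\rceil+1$, where $w$ is the total weight of Types 1 and 2. Let $\delta=\min_j(1-\alpha_{d_j+1}/\alpha_{d_j})>0$. After step 2, the helpers lifted so far and $G_j$ form a prefix. Give it weight $L/(\delta\alpha_{d_j})$.

Suppose that $W\supseteq Z$, and let $y_j=|W\cap G_j|$. Up to a constant, this prefix contributes exactly $Ly_j/\delta$ if $y_j\le1$, and at most $Ly_j/\delta-L$ otherwise. Since $\sum_jy_j=p$, a non-regular $W\supseteq Z$ loses at least $L$ on Type 3 compared with a regular committee.

**Type 4.** If $h>0$, give the prefix $Z$ weight $L'/\alpha_h$. Here $L'=\lceil f(k)w'\rceil+1$, and $w'$ is the total weight of Types 1–3. A committee that misses a helper loses at least $L'$ on this prefix.

Consequently, every non-regular committee scores at least $1$ less than every regular one. Regular committees score $\text{const}+\Psi(x)$, and $\Psi$ is integer-valued. So

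$(\ddagger)$ a committee whose cost exceeds the optimum by less than $1$ is regular and maximizes $\Psi$.

We multiply all weights by a common denominator that depends only on $\kappa$ and $\alpha$. This preserves $(\ddagger)$. The instance can be constructed in time $g(\kappa)q^{O(1)}$ for a computable $g$, so W[1]-hardness follows from Lemma 7.

For $\alpha_j=1/j$, every index is a drop. Hence $h=0$, $k=2\kappa$, $d_{ij}=j-i$, $d_j=1$ and $\delta=1/2$. Also $1/(\alpha_d-\alpha_{d+1})=d(d+1)$. All weights are then polynomially bounded integers, which gives NP-hardness and the ETH bound.

*Borda scores.* Let the instance just constructed have candidate set $C$ of size $m$. Let its voters be $1,\dots,n$ in single-crossing order, and let $S_v$ be the set approved by $v$. Choose the least integers
$$N>(n+1)mf(k),\qquad Q>(n+1)(nN+m)f(k)/\alpha_k.$$
Add blocks $D_1,\dots,D_n$ of $N$ new candidates each, and a block $Y$ of $Q$ new candidates. Each block has a fixed internal order. Voter $v$ keeps her order on $C$, and now ranks
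$$D_1\succ\dots\succ D_{v-1}\succ S_v\succ D_v\succ C\setminus S_v\succ Y\succ D_{v+1}\succ\dots\succ D_n.$$
A new voter $0$ orders $C$ as voter $1$ does, and ranks $C\succ Y\succ D_1\succ\dots\succ D_n$.

The block $D_v$ is below $C\cup Y$ for all voters before $v$, and above it for all voters after $v$. All other comparisons involving new candidates are unanimous. So the profile is single-crossing.

A committee that meets some $D_v$ costs voter $0$ at least $\alpha_kQ$. This exceeds the total cost of any committee inside $C$. A member of $Y$ can be replaced by an unused member of $C$, which every voter prefers, and this strictly lowers the cost. Hence every optimal committee lies inside $C$.

For $c\in C$ and $v\ge1$, the Borda value is $(v-1)N+N\rho(v,c)+\varepsilon$ with $0\le\varepsilon<m$. For voter $0$ it is less than $m$. So the Borda cost of $W\subseteq C$ is $\text{const}+N\Phi(W)+\varepsilon'$ with $0\le\varepsilon'<N$. By $(\ddagger)$, a Borda-optimal committee maximizes $\Psi$. The size bounds above continue to hold. ∎

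Only the first $k$ weights matter in any instance. The ETH bound therefore also shows that the exponent in Theorem 2 cannot be reduced to $o(t)$.

## 6 Preferences beyond the Cross-Free Domain

It remains to show that the domains in Theorems 1 and 2 cannot be enlarged. Part (1) below is a variant of the hardness result of Faliszewski, Karpov, and Obraztsova (2022) for group-separable preferences.

**Proposition 1.** Let $\mathcal D$ be a local domain.

1. If $\mathcal D$ allows a square, then $\alpha$-WINNER is NP-hard on $\mathcal D$ for every non-constant $\alpha$.
2. If $\mathcal D$ contains all single-crossing profiles and some profile that is not cross-free, then CC-WINNER is NP-hard on $\mathcal D$.

*Proof.* For (1), let $d$ be a drop. It is NP-hard to decide whether a cubic graph has an independent set of size $\kappa$ (Garey and Johnson 1979). The candidates are $1,\dots,d-1$ together with the vertices, numbered from $d$ onwards. Let $k=d-1+\kappa$.

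For each edge $uv$, one voter approves $S=\{1,\dots,d-1,u,v\}$. She ranks $S$ in increasing order, followed by the other candidates in decreasing order. The smallest member of a triple is never in the middle, so the profile lies in $\mathcal D$.

All voters rank $1,\dots,d-1$ on top, so some optimal committee contains them. Suppose that the remaining members span $e$ edges. By (1) in Section 2, the cost is $\text{const}+(\alpha_d-\alpha_{d+1})e$, where the constant is known. Thus the optimal cost reveals whether there is an independent set of size $\kappa$.

For (2), we may assume that $\mathcal D$ does not allow a square. By Lemma 1, it then allows a cycle with one further order, and all such sets are equivalent under renaming. It also allows any four consecutive orders of the hexagon, as these are single-crossing. Hence it allows every set that satisfies the peak-pit condition. Any five orders contain a square, so $\mathcal D$ allows every set that contains no square.

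We reduce from VERTEX COVER. Subdivide every edge of the input graph twice, which increases the minimum size of a cover by the number of edges (Poljak 1974). The candidates are the vertices of the new graph, with the original vertices numbered first. For each edge, one voter approves its two ends. She ranks them in increasing order, followed by the other candidates in increasing order. The committees of cost $0$ are exactly the vertex covers.

Consider candidates $x<y<z$. No voter ranks $zyx$, so the only square that could be shown is $\{yxz,yzx,xzy,zxy\}$. The last three of these orders require edges that meet the triple in $\{y,z\}$, $\{x,z\}$ and $\{z\}$, respectively. Then $z$ has degree at least three, so it is an original vertex. But $z$ also has a smaller neighbor, which no original vertex has. Hence no square is shown, and the profile lies in $\mathcal D$. ∎

Combining Theorems 1–3 with Lemma 1 and Proposition 1 gives our two dichotomies.

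**Theorem 4 (Domains).** Assume that P ≠ NP, and let $\mathcal D$ be a local domain.

1. Suppose that $\mathcal D$ contains all single-crossing profiles. Then CC-WINNER is polynomial-time solvable on $\mathcal D$ if and only if all profiles in $\mathcal D$ are cross-free.
2. Suppose that $\mathcal D$ is a Condorcet domain, and that $\alpha$ is eventually constant but not constant. Then $\alpha$-WINNER is polynomial-time solvable on $\mathcal D$ if and only if all profiles in $\mathcal D$ are peak-pit.

**Theorem 5 (Rules).** Assume that FPT ≠ W[1]. Let $\mathcal D$ be any class of peak-pit profiles that contains all single-crossing profiles, such as the profiles single-crossing on a line or on a tree. Then $\alpha$-WINNER is polynomial-time solvable on $\mathcal D$ if and only if $\alpha$ is eventually constant.

## 7 Conclusions and Future Work

The tractability of Chamberlin–Courant for single-peaked preferences, and for preferences single-crossing on lines and trees, has a common cause: comparisons that share a candidate do not cross. For more general rules the two classical domains behave differently. Single-peakedness makes every OWA rule with non-increasing weights easy, whereas single-crossingness does so only when the weights are eventually constant.

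Several cases lie outside our results. We do not know whether Theorem 2 extends to all cross-free profiles, as our proof uses closure under majority. We have not classified all local domains that allow cycles and exclude some single-crossing profiles. Profiles single-crossing on grids may show squares, so the tiling conjecture of Constantinescu and Elkind (2021) is not addressed here.

Finally, locality is a real restriction. Chamberlin–Courant is also easy for preferences single-peaked on a circle (Peters and Lackner 2020) and for two-crossing preferences (Constantinescu and Wattenhofer 2022), and neither domain is local. It would be interesting to find a condition on larger sets of candidates that explains these results as well.

## References

Avramidis, D.; Lassota, A.; Schmidt-Kraepelin, U.; and Vetta, A. 2026. Computing Thiele rules on interval elections and their generalizations. arXiv:2605.03067.

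Betzler, N.; Slinko, A.; and Uhlmann, J. 2013. On the computation of fully proportional representation. *JAIR* 47.

Chamberlin, J.; and Courant, P. 1983. Representative deliberations and representative decisions: Proportional representation and the Borda rule. *American Political Science Review* 77.

Chen, J.; Huang, X.; Kanj, I.; and Xia, G. 2006. Strong computational lower bounds via parameterized complexity. *JCSS* 72.

Clearwater, A.; Puppe, C.; and Slinko, A. 2015. Generalizing the single-crossing property on lines and trees to intermediate preferences on median graphs. In *IJCAI*.

Constantinescu, A.; and Elkind, E. 2021. Proportional representation under single-crossing preferences revisited. In *AAAI*. arXiv:2010.08637.

Constantinescu, A.; and Wattenhofer, R. 2022. Voting in two-crossing elections. In *IJCAI*.

Danilov, V.; Karzanov, A.; and Koshevoy, G. 2012. Condorcet domains of tiling type. *Discrete Applied Mathematics* 160.

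Downey, R.; and Fellows, M. 1995. Fixed-parameter tractability and completeness II: On completeness for W[1]. *Theoretical Computer Science* 141.

Elkind, E.; and Lackner, M. 2015. Structure in dichotomous preferences. In *IJCAI*.

Elkind, E.; Lackner, M.; and Peters, D. 2022. Preference restrictions in computational social choice: A survey. arXiv:2205.09092.

Faliszewski, P.; Jabrocki, J.; Słuszniak, M.; Sornat, K.; Szufa, S.; and Wąs, T. 2026. Outer diversity of Condorcet domains. arXiv:2610.00720.

Faliszewski, P.; Karpov, A.; and Obraztsova, S. 2022. The complexity of election problems with group-separable preferences. *Autonomous Agents and Multi-Agent Systems* 36.

Garey, M.; and Johnson, D. 1979. *Computers and Intractability*. Freeman.

Li, G. 2025. Equivalence of connected and peak-pit maximal Condorcet domains. arXiv:2505.19520.

Manurangsi, P.; and Sornat, K. 2026. Polynomial-time algorithm for Thiele voting rules with voter interval preferences. arXiv:2604.05953.

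Peters, D. 2018. Single-peakedness and total unimodularity: New polynomial-time algorithms for multi-winner elections. In *AAAI*.

Peters, D.; and Lackner, M. 2020. Preferences single-peaked on a circle. *JAIR* 68.

Poljak, S. 1974. A note on stable sets and colorings of graphs. *Commentationes Mathematicae Universitatis Carolinae* 15.

Puppe, C.; and Slinko, A. 2019. Condorcet domains, median graphs and the single-crossing property. *Economic Theory* 67.

Skowron, P.; Faliszewski, P.; and Lang, J. 2016. Finding a collective set of items: From proportional multirepresentation to group recommendation. *Artificial Intelligence* 241.

Skowron, P.; Yu, L.; Faliszewski, P.; and Elkind, E. 2015. The complexity of fully proportional representation for single-crossing electorates. *Theoretical Computer Science* 569.
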